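\documentclass[10pt,twocolumn,aps,prl,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cU}{{\cal U}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loops}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}

\begin{document}
\title{Mutual information of dispersive media at arbitrary coupling\\ from thermodynamic entropy in one higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Material bodies that share a quantum field become correlated. For small bodies weakly coupled to a scalar vacuum, Maghrebi and Reid mapped the mutual information in $D$ dimensions to a classical entropy in $D+1$ dimensions. We give an exact mapping that holds at any coupling, size and temperature, for any finite number of resonances, and for both the scalar and the Maxwell field. We then derive two laws for bodies at a short separation $d$, each valid at all couplings. For the scalar field in $D=2$, the area law is violated by a logarithm whose coefficient we find in closed form, and any positive temperature removes the violation. For electromagnetism, the mutual information per unit area grows as $d^{-2}$, with a coefficient given by an explicit integral over surface modes.
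\end{abstract}
\maketitle

The fluctuations responsible for the Casimir force also correlate the internal states of the bodies on which it acts. The force can be computed for arbitrary materials from a scattering determinant \cite{KK}. Much less is known about the correlations, although their growth with the size of an interface is a basic diagnostic in many-body physics \cite{ECP}.

Klich \cite{Klich} studied the entanglement between a field and a dispersive medium, and wrote its dependence on distance as a contour integral of a determinant. Maghrebi and Reid \cite{MR} turned to the mutual information between two bodies and expressed it through the entropy of a classical field in one more dimension. Their result is a leading-order approximation for bodies much smaller than the resonant and plasma wavelengths, with one resonance, a scalar field and zero temperature. They left the removal of these four restrictions open. Their numerical data for two squares also suggested a logarithmic violation of the area law. A related mapping was later found for the R\'enyi-2 information between empty regions of a free scalar field \cite{M}.

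In this Letter we remove all four restrictions. The von Neumann mutual information is exactly an integral of the entropy of a real, local, classical theory in $D+1$ dimensions [Eq.~(\ref{main})]. We use this identity to prove the logarithmic law at every coupling and to find its coefficient [Eq.~(\ref{log})]. We also obtain the corresponding law in electromagnetism [Eq.~(\ref{em})]. The proofs are in the Supplemental Material.

\emph{Model.}
Let $A$ and $B$ be bounded bodies of the same material, a positive distance apart, and put $\Omega=A\cup B$. The material carries oscillator fields $\psi_j$, $j=1,\dots,J$, with momenta $\pi_j$, frequencies $\omega_j>0$ and couplings $g_j$. With $\hbar=c=k_B=1$,
\begin{align}
H={}&\frac12\int\big[(\Pi-g\cdot\psi)^2+(\nabla\phi)^2\big]\nonumber\\
&+\frac12\int_\Omega\sum_j\big(\pi_j^2+\omega_j^2\psi_j^2\big),
\end{align}
where $\Pi$ is conjugate to $\phi$ and $\psi=0$ outside $\Omega$. The permittivity at imaginary frequency is $1+\chi$, with $\chi(\xi)=\sum_jg_j^2/(\xi^2+\omega_j^2)$. The model of Ref.~\cite{MR} is $J=1$, $g_1^2=4\pi\omega_p^2$. For electromagnetism in $D=3$, the $\psi_j$ are vectors, $\phi$ and $\Pi$ are transverse vectors, and $\nabla\phi$ becomes $\nabla\times\phi$. This is Hopfield's dielectric \cite{Hop}. The system is in equilibrium at temperature $T=1/\beta\ge0$.

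Integrating out the field leaves the matter kernel
\begin{equation}
L_\xi=\xi^2+\omega^2+gg^{\sf T}K_\xi ,\qquad \omega={\rm diag}(\omega_j).
\end{equation}
Here $K_\xi$ is the restriction to $\Omega$ of the Fourier multiplier
\begin{equation}
\frac{\xi^2}{\xi^2+k^2}\ \ \text{(scalar)},\qquad
\frac{\xi^2\delta_{ab}+k_ak_b}{\xi^2+k^2}\ \ \text{(Maxwell)},
\end{equation}
so that $0\le K_\xi\le1$. As in Refs.~\cite{Klich,MR}, the equal-time covariances $Q=\langle\psi\psi\rangle$ and $P=\langle\pi\pi\rangle$ are
\begin{equation}\label{QP}
Q=\sum_\xi L_\xi^{-1},\qquad P=\sum_\xi\big(1-\xi^2L_\xi^{-1}\big).
\end{equation}
The symbol $\sum_\xi$ means $T$ times the sum over $\xi\in2\pi T\mathbb Z$, or $\int d\xi/2\pi$ at $T=0$. The symmetrized $\psi\pi$ correlation vanishes by time reversal. We make no expansion of Eq.~(\ref{QP}).

\emph{Entropy from covariance matrices.}
A finite set of matter modes has entropy $\sum_ih(\nu_i)$ \cite{HW}. The $\nu_i^2$ are the eigenvalues of the product of the restricted matrices $Q$ and $P$, and
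\begin{align}
h(\nu)&=(\nu+\tfrac12)\log(\nu+\tfrac12)-(\nu-\tfrac12)\log(\nu-\tfrac12)\nonumber\\
&=1+\int_0^{1/2}dt\,\log(\nu^2-t^2).
\end{align}
Up to a constant per mode, the entropy is therefore $\int_0^{1/2}dt\,\log\det\Gamma(t)$, where
\begin{equation}
\Gamma(t)=\begin{pmatrix}Q&t\\ t&P\end{pmatrix}.
\end{equation}
This representation of Gaussian entropies is known; see Ref.~\cite{RRBLT}. It is useful here because $\Gamma(t)$ is positive for $t<1/2$, by the uncertainty principle, and because the matrix of a subsystem is simply a block of $\Gamma(t)$.

As usual for continuous systems, we define the mutual information $\cI$ as the supremum of $S_A+S_B-S_{A\cup B}$ over finite sets of modes in $A$ and in $B$. It will be expressed through the functional
\begin{equation}\label{J}
\cJ(\Sigma)=-\tr\log\big[1-\Sigma_{AA}^{-1}\Sigma_{AB}\Sigma_{BB}^{-1}\Sigma_{BA}\big].
\end{equation}

\emph{Mutual information from thermodynamic entropy.}
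Add a coordinate $\tau$ with $|\tau|<\beta/2$. The layer $\tau>0$ holds real fields $\theta$ and $p_j$, and the layer $\tau<0$ holds a real vector field $w$ and real fields $q_j$. The fields $p_j,q_j$ exist only for $\bx\in\Omega$. With $e=\partial_\tau\theta$, the two layers have energies
\begin{align}
E_+=\frac12\int\Big\{&e^2+(\nabla\theta)^2\nonumber\\
&+1_\Omega\sum_j\Big[\frac{(\partial_\tau p_j-g_je)^2}{\omega_j^2}+p_j^2\Big]\Big\},\\
E_-=\frac12\int\Big\{&(\partial_\tau w)^2+(\nabla\cdot w-g\cdot q)^2\nonumber\\
&+1_\Omega\sum_j\big[(\partial_\tau q_j)^2+\omega_j^2q_j^2\big]\Big\}.
\end{align}
All these fields vanish on the walls $\tau=0,\pm\beta/2$, except on a window $X\subset\Omega$ in the plane $\tau=0$. On the window, $p$ and $q$ are free and interact through the energy $2t\int_Xp\cdot q$. For electromagnetism, all these fields are vectors, $\nabla\theta$ and $\nabla\cdot w$ become curls, and $e=\partial_\tau\theta-\nabla\theta_0$, with a scalar potential $\theta_0$ that is free on the walls.

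Let $S^{\rm th}_X$ be the entropy of this classical system at unit temperature, and put
\[
\Delta S^{\rm th}=S^{\rm th}_{A\cup B}+S^{\rm th}_{\emptyset}-S^{\rm th}_A-S^{\rm th}_B .
\]
Both bodies are present in all four terms; only the windows change. Our first result is that, for all shapes, couplings and temperatures and for either field,
\begin{equation}\label{main}
\cI=\int_0^{1/2}\!dt\,\cJ\big(\Gamma(t)\big)=2\int_0^{1/2}\!dt\,\Delta S^{\rm th}(t)<\infty .
\end{equation}
The mechanism is that $Q$ is the stiffness of the window as seen from the upper layer, and $P$ is its stiffness as seen from the lower one. The boundary conditions are real, and no continuation in a replica index is involved, in contrast with the twisted-field method \cite{CH}.

To see how the weak-coupling formula sits inside Eq.~(\ref{main}), put $\lambda=\frac12-t$. A local change of basis, which does not affect $\cJ$, gives
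\begin{equation}\label{NM}
\Gamma\simeq\begin{pmatrix}\lambda+N&M\\ M&1-\lambda+N\end{pmatrix},
\end{equation}
where $N$ and $M$ are the normal and anomalous correlations of the oscillator quanta. The formula of Ref.~\cite{MR} follows if one keeps only the upper left block, replaces $N$ by $\omega_c/2k$, and extends the $\lambda$ integral to infinity. For several resonances the frequency scale is
\begin{equation}
\omega_c=\sum_j\frac{g_j^2}{2\omega_j}.
\end{equation}

\emph{Short separations.}
Take two fixed bodies on opposite sides of the plane $z=0$ and move each a distance $d/2$ away from it. Assume that before the displacement almost every point of the plane has a neighborhood in which each body is either absent or fills its half-space. This covers polygons, polyhedra and flat-ended cylinders. The points where both bodies fill their half-spaces form the common face $F$, with length or area $|F|$.

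Our second result concerns the scalar field in $D=2$. At $T=0$ and for any couplings,
\begin{equation}\label{log}
\lim_{d\to0}\frac{\cI}{\log(1/d)}=\frac{\mathsf G-\log2}{\pi^2}\,\omega_c|F| ,
\end{equation}
where $\mathsf G=0.9159\ldots$ is Catalan's constant. The numerical prefactor is about $0.0226$. At any fixed $T>0$, by contrast, $\cI$ stays bounded as $d\to0$.

Equation (\ref{log}) establishes the logarithm suggested in Ref.~\cite{MR}, and does so in the exact model. Its coefficient is exactly linear in $\omega_c$, even for large and strongly coupled bodies. The physical reason is that the logarithm comes from short waves, which see only a weak coupling. The leading term also has a geometric meaning: it is the entropy of mixing of the portions that closed polymers have in $A$ and in $B$ [Eq.~(\ref{mix})].

In electromagnetism the Coulomb interaction does not weaken at short wavelengths, and the law is different. Our third result is that, for any couplings and any $T\ge0$,
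\begin{equation}\label{em}
\lim_{d\to0}d^2\,\cI=\frac{|F|}{2\pi}\int_0^\infty du\,u\,\cI_{\rm s}(u).
\end{equation}
Here $\cI_{\rm s}(u)$ is the mutual information at temperature $T$ between two groups of $J$ unit-mass oscillators with potential matrix
\begin{equation}\label{surf}
\begin{pmatrix}\omega^2+\frac12gg^{\sf T}&\frac12e^{-u}gg^{\sf T}\\[2pt]
\frac12e^{-u}gg^{\sf T}&\omega^2+\frac12gg^{\sf T}\end{pmatrix}.
\end{equation}
These are the surface modes of wave number $u/d$, whose zero-point energy gives the van der Waals force between plates \cite{vK}. For one resonance at $T=0$,
\begin{align}
\cI_{\rm s}(u)&=2h\Big(\frac{\omega_++\omega_-}{4\sqrt{\omega_+\omega_-}}\Big),\nonumber\\
\omega_\pm^2&=\omega_1^2+\tfrac12g_1^2(1\pm e^{-u}).
\end{align}
Retardation, edges and the shape of the bodies behind the faces do not affect the limit.

\emph{Discussion and outlook}---The relation between quantum information and classical entropy found in Ref.~\cite{MR} is not tied to weak coupling. It becomes exact once the classical field is paired with a dual field. The two short-distance laws also show the limits of the scalar model as a proxy for light: in electromagnetism the leading term depends nonlinearly on the coupling and persists at positive temperature. We have treated finitely many lossless resonances, and have not determined the subleading terms in Eqs.~(\ref{log}) and (\ref{em}). Absorbing media, which need a continuum of resonances, and nonlinear media remain open.

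\onecolumngrid
\newpage
\begin{center}{\Large\bf Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{secnumdepth}{1}

Constants $C$ may depend on the material, the temperature and the shapes, but not on $d$ or $\lambda=\frac12-t$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, $s_i$ for singular values, and $\Sigma[x]=\langle x,\Sigma x\rangle$. Functions on $\Omega$ are extended by zero, and $k=|\nabla|$ acts on all of space.

\section{Comparing determinants}

The main technical difficulty is that $\Gamma$ degenerates as $\lambda\to0$, so small corrections to it need not have a small effect on $\cJ$. We control them by counting eigenvalues, in the manner of Birman and Solomyak \cite{BS}. Define
\begin{equation}
f(\mu)=\log\frac{(1+\mu)^2}{1+2\mu},\qquad \cL(X)=\sum_if\big(s_i(X)\big).
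\end{equation}
The function $f$ is increasing and $f(\mu)\le\min\{\mu^2,\log(1+\mu)\}$. Since $f'(\mu)/\mu$ decreases, $f(a\mu)\le a^2f(\mu)$ for $a\ge1$. Direct integration gives
\begin{equation}\label{intL}
\int_0^\infty d\lambda\,\cL(X/\lambda)=2\log2\,\|X\|_1 .
\end{equation}

\emph{Lemma.} Let $\Sigma\ge\sigma>0$ and $\Sigma'\ge\sigma'>0$ be bounded operators whose $AB$ blocks are Hilbert--Schmidt. Then
\begin{equation}\label{L1}
\cJ(\Sigma)\le\cL(\Sigma_{AB}/\sigma).
\end{equation}
If $0<\eps\le\frac12$ and $\Sigma\ge(1-\eps)\Sigma'$ on a subspace of codimension $r$, then
\begin{equation}\label{L2}
\cJ(\Sigma)\le\frac{\cJ(\Sigma')}{(1-\eps)^4}
+\cL\Big(\frac{2(\Sigma-\Sigma')_{AB}}{\eps\sigma'}\Big)
+r\log\Big(1+\frac{\|\Sigma_{AB}\|}{\sigma}\Big).
\end{equation}

\emph{Proof.} Split $\Sigma=\Sigma_{\rm d}+\Sigma_{\rm o}$ into its block-diagonal and off-diagonal parts. Let $\rho_i$ be the singular values of $\Sigma_{AA}^{-1/2}\Sigma_{AB}\Sigma_{BB}^{-1/2}$, so that $\cJ=-\sum_i\log(1-\rho_i^2)$. Let $n(\mu;\Sigma)$ be the largest dimension of a subspace on which $-\Sigma_{\rm o}>\mu\Sigma$. This condition is the same as $-\Sigma_{\rm o}>\frac{\mu}{1+\mu}\Sigma_{\rm d}$. By the min--max principle, $n(\mu;\Sigma)$ counts the $\rho_i>\mu/(1+\mu)$. Hence
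\begin{equation}\label{count}
\cJ(\Sigma)=\int_0^\infty d\mu\,f'(\mu)\,n(\mu;\Sigma).
\end{equation}
On such a subspace $-\Sigma_{\rm o}>\mu\sigma$, and the nonzero eigenvalues of $\Sigma_{\rm o}$ are $\pm s_i(\Sigma_{AB})$. Thus $n(\mu;\Sigma)\le\#\{s_i(\Sigma_{AB})>\mu\sigma\}$. This proves Eq.~(\ref{L1}), and also
\begin{equation}\label{rho}
\rho_1\le\|\Sigma_{AB}\|/(\sigma+\|\Sigma_{AB}\|).
\end{equation}

For Eq.~(\ref{L2}), intersect a subspace on which $-\Sigma_{\rm o}>\mu\Sigma$ with the given subspace of codimension $r$, and with the spectral subspace on which $-(\Sigma-\Sigma')_{\rm o}\le\eps\mu\sigma'/2$. On the intersection $\Sigma\ge\sigma'/2$, so
\[
-\Sigma'_{\rm o}>\mu\Sigma-\eps\mu\sigma'/2\ge(1-\eps)\mu\Sigma\ge(1-\eps)^2\mu\Sigma'.
\]
Therefore
\[
n(\mu;\Sigma)\le n\big((1-\eps)^2\mu;\Sigma'\big)+\#\big\{s_i\big((\Sigma-\Sigma')_{AB}\big)>\eps\mu\sigma'/2\big\}+r .
\]
Integrate against $f'$ up to $\mu=\|\Sigma_{AB}\|/\sigma$, beyond which $n(\mu;\Sigma)=0$. \hfill$\square$

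The $\lambda$-integrated form of Eq.~(\ref{L1}) is closely related to Audenaert's trace-norm bound on the quantum skew divergence \cite{Aud}. Equation (\ref{count}) also shows three properties that we use freely. The functional $\cJ$ is unchanged by invertible changes of basis within each body. It decreases when modes are discarded. It is the limit of its restrictions to any exhausting sequence of finite sets of modes.

\section{The covariance matrix $\Gamma$}

The kernel obeys $\xi^2+\omega_{\min}^2\le L_\xi\le\xi^2+\omega_{\max}^2+|g|^2$. By Eq.~(\ref{QP}), $Q$ and $P$ then lie between $1/C$ and $C$. The uncertainty principle gives $\Gamma(\frac12)\ge0$, and $\Gamma(t)=2t\,\Gamma(\frac12)+2\lambda\,\Gamma(0)$. Hence
\begin{equation}\label{low}
\lambda/C\le\Gamma(t)\le C .
\end{equation}
Put $R=(\xi^2+\omega^2)^{-1}$ and $Y=(1+\chi K_\xi)^{-1}$. Then $0\le Y\le1$, $\|1-Y\|\le\chi$, and
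\begin{equation}\label{Linv}
L_\xi^{-1}=R-Rgg^{\sf T}R\,K_\xi Y .
\end{equation}
Let $U=1_A-1_B$, so that $[U,X]=2(X_{AB}-X_{BA})$. The resolvent identity gives $[U,K_\xi Y]=Y[U,K_\xi]Y$, and so
\begin{equation}\label{comm}
[U,\Gamma]=\sum_\xi b(\xi)\,Y[U,K_\xi]Y,\qquad
b=\begin{pmatrix}-1&0\\0&\xi^2\end{pmatrix}\otimes Rgg^{\sf T}R,\qquad \|b\|\le\frac{C}{1+\xi^2}.
\end{equation}
At a fixed positive distance, the kernel of $K_\xi$ is smooth, with each derivative bounded uniformly in $\xi$. Thus $(K_\xi)_{AB}$ is trace class uniformly in $\xi$, and $\Gamma_{AB}$ is trace class.

For finitely many modes, $\det\Gamma(t)=\det(QP-t^2)$, and the Schur complement formula gives
\[
\log\det\Gamma_{AA}+\log\det\Gamma_{BB}-\log\det\Gamma=\cJ(\Gamma).
\]
This is the integrand of the first equality in Eq.~(\ref{main}). Monotone convergence extends that equality to the continuum. Equations (\ref{intL}), (\ref{L1}) and (\ref{low}) give $\cI\le C\|\Gamma_{AB}\|_1<\infty$.

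\section{The classical theory in $D+1$ dimensions}

We minimize the energy of each layer with the values on the window held fixed. Extend the fields oddly in $\tau$ (and $\theta_0$ evenly) to a circle of length $\beta$. This doubles the energy. A field with boundary value $s$ now has a jump $2s$ at $\tau=0$, so the regular part of its derivative has Fourier coefficients such as $i\xi p_\xi-2s$. The minimization can be done frequency by frequency, and by symmetry the minimizer has the required parity.

In the upper layer, minimizing $\sum_j\big[\omega_j^{-2}|i\xi p_j-2s_j-g_je|^2+|p_j|^2\big]$ over $p$ leaves $R[2s+ge]$. The remaining field energy is the quadratic form in $e$ of the inverse of the multiplier that defines $K_\xi$. At $\xi=0$ this means that $e=0$ for the scalar field, and that $e$ is a gradient for the Maxwell field. Minimizing over $e$ gives $4(R^{-1}+gg^{\sf T}K_\xi)^{-1}[s]=4L_\xi^{-1}[s]$. Hence $\min E_+=Q[s]$.

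In the lower layer, let $s'$ be the boundary value. Minimizing over $w$ gives $K_\xi[g\cdot q]$ when $\xi\neq0$. What remains is $|i\xi q-2s'|^2+(L_\xi-\xi^2)[q]$, whose minimum is $4(1-\xi^2L_\xi^{-1})[s']$. This value is also correct at $\xi=0$, where $q$ and $w$ vanish. Hence $\min E_-=P[s']$.

Including the interaction, the effective energy of the window is $\Gamma(t)[(s,s')]$, which is positive. Fluctuations about the minimizer vanish on the window and contribute a factor independent of $X$. With $n$ modes of each of $s$ and $s'$ on the window, the partition functions thus satisfy
\[
Z_X/Z_\emptyset=\pi^n\det\Gamma_{XX}(t)^{-1/2}.
\]
By equipartition the mean energy is $\frac12$ per mode, so it cancels in $\Delta S^{\rm th}$. We obtain
\[
\Delta S^{\rm th}=\log\frac{Z_{A\cup B}Z_\emptyset}{Z_AZ_B}=\tfrac12\cJ\big(\Gamma(t)\big),
\]
which has a limit as the modes exhaust the windows. This completes the proof of Eq.~(\ref{main}).

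\section{The scalar field in $D=2$: reduction to a single kernel}

Fix any $m>0$, and put $c_j=g_j/\sqrt{2\omega_j}$, so that $|c|^2=\omega_c$. Define on $\Omega$
\begin{equation}
\Delta=\frac{cc^{\sf T}}{2(k+m)},\qquad \cI_0=\int_0^\infty d\lambda\,\cJ(\lambda+\Delta).
\end{equation}
We show here that, at $T=0$, $\cI-\cI_0=o(\log(1/d))$. The next section evaluates $\cI_0$.

\subsection*{Estimates on the blocks}

Rescale $\psi\to\omega^{1/2}\psi$ and $\pi\to\omega^{-1/2}\pi$, and pass to their normalized sum and difference. This produces Eq.~(\ref{NM}), and $N\ge0$ because $\Gamma(\frac12)\ge0$. Let $G$ be the restriction of $(\xi^2+k^2)^{-1}$ to $\Omega$, and put $\gamma=\xi^2/(\xi^2+m^2)$. By Eq.~(\ref{Linv}) and a contour integral for $\Delta$,
\begin{equation}
N=\sum_\xi a^-YG,\qquad M=-\sum_\xi a^+YG,\qquad \Delta=\sum_\xi cc^{\sf T}\gamma\,G,\qquad
a^\pm_{jl}=\frac{c_jc_l\,\xi^2(\xi^2\pm\omega_j\omega_l)}{(\xi^2+\omega_j^2)(\xi^2+\omega_l^2)} .
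\end{equation}
We will use the elementary bounds
\begin{equation}\label{elem}
\|a^\pm-\gamma cc^{\sf T}\|\le\frac{C\gamma}{\xi^2+m^2},\qquad
\chi\le\frac{C}{\xi^2+m^2},\qquad
\frac{\gamma}{\xi^2+k^2}\le\frac1{\xi^2+m^2+k^2}.
\end{equation}

First we bound quadratic forms. Write $\|x\|_*=\|(k+m)^{-3/2}x\|$. If $Y$ is replaced by $1$ in $N$, a contour integral gives the form
\[
N^{(1)}[x]=\frac12\Big\|\sum_j\frac{c_j\sqrt k}{k+\omega_j}\,x_j\Big\|^2 .
\]
Since $\sqrt k/(k+\omega_j)-(k+m)^{-1/2}=O((k+m)^{-3/2})$, the square roots of $N^{(1)}[x]$ and $\Delta[x]$ differ by at most $C\|x\|_*$. Next, $G-YG=\chi\xi^2GYG$ and $\chi\xi^2\le C\gamma$. So Eq.~(\ref{elem}) gives
\[
|N[x]-N^{(1)}[x]|\le C\sum_\xi\gamma^2\|Gx\|^2\le C\|x\|_*^2,\qquad
\|(M+\Delta)x\|\le C\sum_\xi\frac{\gamma\|Gx\|}{\xi^2+m^2}\le C\|x\|_* .
\]
Also $\|\Delta x\|^2\le C\|(k+m)^{-1}c\cdot x\|^2$, and $(k+m)^{-2}\le\eps(k+m)^{-1}+(4\eps)^{-1}(k+m)^{-3}$. It follows that, for every $\eps>0$,
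\[
|N[x]-\Delta[x]|+4\|Mx\|^2\le\eps\Delta[x]+C_\eps\|x\|_*^2 .
\]
The bodies lie in a fixed square, on which the $n$th eigenvalue of the restriction of $(k+m)^{-3}$ is at most $Cn^{-3/2}$ \cite{BSq}. Therefore
\begin{equation}\label{form}
|N[x]-\Delta[x]|+4\|Mx\|^2\le\eps(\lambda+\Delta)[x]
\quad\text{on a subspace of codimension } r\le C_\eps\lambda^{-2/3}.
\end{equation}

Now we bound the off-diagonal blocks. Between the two half-planes, the in-plane Fourier transform of $G$ is $e^{-\kappa|z|}e^{-\kappa|z'|}/2\kappa$, with $\kappa^2=\xi^2+k_\parallel^2$. This writes $G_{AB}$ as a product of two Hilbert--Schmidt operators, and gives
\begin{equation}\label{GAB}
\|G_{AB}\|_1\le C\int dk_\parallel\,\frac{e^{-\kappa d}}{\kappa^2}\le\frac{Ce^{-|\xi|d}}{|\xi|},\qquad
\|G_{AB}\|_2^2\le\|G\|\,\|G_{AB}\|_1\le\frac{C}{|\xi|^3}.
\end{equation}
Since $[U,YG]=Y[U,G]Y$, the same bounds hold for $(YG)_{AB}$, and $\|(YG-G)_{AB}\|_1\le2\chi\|G_{AB}\|_1$. Integrating over $\xi$ with Eq.~(\ref{elem}), we find for small $d$ and each $X\in\{N,M,\Delta\}$ that
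\begin{equation}\label{norms}
\|(N-\Delta)_{AB}\|_1\le C,\qquad \|X_{AB}\|_1\le C\log(1/d),\qquad \|X_{AB}\|_2\le C .
\end{equation}
In particular $\cI_0\le C\log(1/d)$.

\subsection*{Lower and upper bounds}

Discarding the second component in Eq.~(\ref{NM}) gives $\cJ(\Gamma)\ge\cJ(\lambda+N)$. By Eq.~(\ref{form}), we may apply Eq.~(\ref{L2}) with $\Sigma=\lambda+\Delta$ and $\Sigma'=\lambda+N$. Integrate it over $0<\lambda<\frac12$. The $\cL$ term is bounded by Eqs.~(\ref{intL}) and (\ref{norms}), and $\lambda^{-2/3}\log(1+C/\lambda)$ is integrable. For $\lambda>\frac12$, Eq.~(\ref{L1}) gives $\cJ(\lambda+\Delta)\le C/\lambda^2$. Thus
\begin{equation}\label{lower}
\cI_0\le(1-\eps)^{-4}\,\cI+C_\eps .
\end{equation}

For the opposite bound, fix a small $\delta>0$. The range $\lambda>\delta^2$ contributes at most $C/\delta^2$ to $\cI$, by Eqs.~(\ref{L1}), (\ref{low}) and (\ref{norms}). For $\lambda\le\delta^2$, rescale the second component by $\delta$ and compare
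\[
\Sigma=\begin{pmatrix}\lambda+N&\delta M\\ \delta M&\delta^2(1-\lambda+N)\end{pmatrix}
\quad\text{with}\quad
\Sigma'=\begin{pmatrix}\lambda+\Delta&0\\0&\delta^2/4\end{pmatrix}.
\]
Here $\cJ(\Sigma)=\cJ(\Gamma)$ and $\cJ(\Sigma')=\cJ(\lambda+\Delta)$, and we may take $\sigma=\delta^2\lambda/C$ and $\sigma'=\lambda/4$. Because $2\delta|\langle y,Mx\rangle|\le4\|Mx\|^2+\delta^2\|y\|^2/4$, Eq.~(\ref{form}) gives $\Sigma\ge(1-\eps)\Sigma'$ on a subspace of codimension $r$. By Eq.~(\ref{norms}), $\|(\Sigma-\Sigma')_{AB}\|_1\le C+C\delta\log(1/d)$. Integrating Eq.~(\ref{L2}) yields
\begin{equation}\label{upper}
\cI\le(1-\eps)^{-4}\,\cI_0+\frac{C\delta}{\eps}\log(1/d)+C_{\eps,\delta}.
\end{equation}
Divide Eqs.~(\ref{lower}) and (\ref{upper}) by $\log(1/d)$, and let $d\to0$, then $\delta\to0$, then $\eps\to0$. This proves $\cI-\cI_0=o(\log(1/d))$.

\subsection*{Positive temperature}

In the rescaled variables, the uncoupled part of $\Gamma$ is at least $\bar n=\min_j(e^{\beta\omega_j}-1)^{-1}>0$, for all $t$. By Eqs.~(\ref{Linv}) and (\ref{elem}), the coupling increases $P$, and decreases $Q$ by at most $C(k^2+m^2)^{-1}$. So $\Gamma\ge\bar n/2$ on a subspace whose codimension is bounded independently of $d$ and $t$. The $\xi=0$ term of Eq.~(\ref{comm}) vanishes, and Eq.~(\ref{GAB}) gives $\|\Gamma_{AB}\|_2\le C\sum_{\xi\ne0}|\xi|^{-3/2}\le C$. Equation (\ref{L2}), with $\Sigma'=\bar n$ and $\eps=\frac12$, now gives $\cJ(\Gamma)\le C+C\log(1+C/\lambda)$. Hence $\cI\le C$ uniformly in $d$.

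\section{The sum over polymer loops}

The operator $(k+m)^{-1}$ is the Green's function of the planar Cauchy process killed at rate $m$. The transition density of the process is $p_l(\bx)=l/[2\pi(l^2+\bx^2)^{3/2}]$. Define the sum over closed paths by
\[
\loops{\,\cdot\,}=\int_0^\infty\frac{dl}{l}\,e^{-ml}p_l(0)\int d^2x\;\mathbb E_{\bx,l}[\,\cdot\,],
\]
where $\mathbb E_{\bx,l}$ averages over bridges of duration $l$ based at $\bx$. Let $t_A$ and $t_B$ be the times that a loop spends in the two bodies. The standard loop expansion \cite{LeJan}, used in a Brownian form in Ref.~\cite{MR}, reads
\begin{equation}
\cJ\big((k+m)^{-1}+1_A/a+1_B/a'\big)=\loops{(1-e^{-at_A})(1-e^{-a't_B})}.
\end{equation}
Indeed, both sides vanish when $a\to0$ or $a'\to0$. Their mixed derivatives both equal $\|[(k+m+a1_A+a'1_B)^{-1}]_{AB}\|_2^2$, on the right by the Feynman--Kac formula. Setting $a=a'=\omega_c/2\lambda$ and integrating over $\lambda$, we get
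\begin{equation}\label{mix}
\cI_0=\frac{\omega_c}2\loops{\eta(t_A,t_B)},\qquad
\eta(a,b)=(a+b)\log(a+b)-a\log a-b\log b .
\end{equation}
The entropy of mixing $\eta$ is increasing in each argument, homogeneous of degree one, and at most $(a+b)\log2$.

\subsection*{Localization on the common face}

Write $\loops{\eta}=\int dx_0\,j(x_0)$, where $x_0$ is the horizontal coordinate of the base point. By monotonicity, $j$ is at most its value $j_\infty$ for two half-planes. Scaling each loop to unit duration gives
\begin{equation}
j_\infty=p_1(0)\int_0^\infty\frac{dl}{l}\,e^{-ml}\,\Phi(d/l),\qquad
\Phi(u)=\mathbb E\int dz\;\eta\big(t_{<z},\,t_{>z+u}\big),
\end{equation}
where $t_{<z}$ and $t_{>z}$ are the times that the unit loop spends below and above the height $z$.

Let $\cal D$ be the diameter of the unit loop. Stop the process when it first leaves a disc of radius $\varrho$ during the first half of its duration. The density for returning to the origin in the remaining time is at most $C\varrho^{-3}$. The second half is treated by time reversal. Hence ${\rm Prob}({\cal D}>\varrho)\le C\varrho^{-3}$, and $\mathbb E{\cal D}^{5/2}<\infty$.

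It follows that $\Phi(u)\le\log2\;\mathbb E({\cal D}-u)_+\le C/(1+u)$. Also $\Phi(u)$ increases to $\Phi(0)$ as $u\downarrow0$. Therefore $j_\infty/\log(1/d)\to p_1(0)\Phi(0)$.

Loops with diameter above $\varrho$ contribute to $j$ or $j_\infty$ at most
\[
C\int_0^\infty dl\,e^{-ml}\,l^{-2}\,\mathbb E\big[l{\cal D}\,1_{l{\cal D}>\varrho}\big]\le C\varrho^{-3/2}.
\]
For almost every $x_0$ there is a $\varrho>0$ such that the smaller loops contribute exactly as for half-planes (if $x_0\in F$) or not at all (if $x_0\notin F$). So $j/j_\infty\to1_F$ almost everywhere. Moreover $j\le j_\infty$ everywhere, and $j\le C|x_0|^{-3/2}$ for large $|x_0|$. Dominated convergence gives
\begin{equation}\label{loc}
\frac{\cI_0}{\log(1/d)}\to\frac{\omega_c}{2}\,|F|\,p_1(0)\Phi(0).
\end{equation}

\subsection*{The coefficient}

The link between boundary terms of determinants and extrema of random walks goes back to Kac and Widom \cite{Kac,Widom}. We need two identities for the partial sums $S_0=0,S_1,\dots,S_n$ of exchangeable integrable variables. The Wendel--Port identity \cite{BCY} states that the $(i+1)$th smallest of them has the same law as $\max_{j\le i}S_j+\min_{j\le n-i}(S_{i+j}-S_i)$. Kac's identity \cite{Kac} states that $\mathbb E\max_{j\le i}S_j=\sum_{j=1}^i\mathbb E(S_j)_+/j$.

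Let $z_s$ be the height of the unit loop at time $s$, and let $y(u)$ be the height below which it spends a time $u$. Then $\Phi(0)=\mathbb E\int_0^1\eta(u,1-u)\,dy(u)$. The mean $\bar z(s)=\mathbb E(z_s)_+=\mathbb E(-z_s)_+$ satisfies
\[
p_1(0)\,\bar z(s)=\int_{z>0}d^2x\,z\,p_s(\bx)p_{1-s}(\bx)
=\frac{s(1-s)}{2\pi^2}\int_0^\infty\frac{r^2\,dr}{[(s^2+r^2)((1-s)^2+r^2)]^{3/2}} .
\]
In particular $\bar z(s)=\bar z(1-s)\le Cs\log(2/s)$. Apply the two identities to $S_j=z_{j/n}$ and let $n\to\infty$. The order statistics converge to the quantiles and are dominated by $\cal D$. For almost every $u$ we get
\[
\mathbb E\,y(u)=\int_0^u\frac{\bar z(s)}s\,ds-\int_0^{1-u}\frac{\bar z(s)}s\,ds,
\qquad\text{so that}\qquad \mathbb E\,dy(u)=\frac{\bar z(u)\,du}{u(1-u)} .
\]
Substitute $u/r=\tan\alpha$ and $(1-u)/r=\tan\alpha'$. By the homogeneity of $\eta$,
\begin{align}
2\pi^2p_1(0)\Phi(0)&=\int_0^{\pi/2}\!\!\int_0^{\pi/2}d\alpha\,d\alpha'\;\eta(\sin\alpha\cos\alpha',\cos\alpha\sin\alpha')\nonumber\\
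&=2\int_0^{\pi/2}s\sin s\,\log\sin s\,ds-4\int_0^{\pi/2}\sin s\,\log\sin s\,ds .
\end{align}
The last integral is $\log2-1$. The preceding one is $2\mathsf G-2$, by an integration by parts and $\int_0^{\pi/2}s\,ds/\sin s=2\mathsf G$. The total is $4(\mathsf G-\log2)$. With Eq.~(\ref{loc}) and the previous section, this proves Eq.~(\ref{log}).

\section{The Maxwell field at short separations}

We magnify space by $1/d$ around each point of the face, and show that the determinant converges to that of two half-spaces without retardation.

\subsection*{The block across the gap}

Measure lengths in units of $d$, and let $\bk$ now be the in-plane wave vector. Between heights $z<0<z'$, the kernel of $K_\xi$ is
\begin{equation}\label{cross}
\frac{(\xi d)^2+\zeta\zeta^{\sf T}}{2\kappa}\,e^{-\kappa(z'-z)},\qquad
\zeta=(\bk,i\kappa),\quad \kappa^2=k^2+(\xi d)^2 .
\end{equation}
Write the prefactor as $\sum_{\alpha=0}^3v_\alpha v_\alpha^{\sf T}$, where $v_0=\zeta/\sqrt{2\kappa}$ and the other three vectors are $\xi d/\sqrt{2\kappa}$ times the coordinate vectors. Let $u^+_\alpha$ and $u^-_\alpha$ have in-plane transforms $v_\alpha e^{-\kappa z}1_{z>1/2}$ and $\bar v_\alpha e^{\kappa z}1_{z<-1/2}$. These functions are bounded in $L^2$, uniformly in $\xi d$, and they converge in $L^2$ as $\xi d\to0$.

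Let $\cU_{x_0}$ be the unitary map that shrinks by the factor $d$ and translates to the point $x_0$ of the plane. In the original units, Eq.~(\ref{cross}) says
\begin{equation}\label{fac}
d^2(K_\xi)_{BA}=\sum_\alpha\int d^2x_0\;\big|1_B\cU_{x_0}u^+_\alpha\big\rangle\big\langle1_A\cU_{x_0}u^-_\alpha\big| .
\end{equation}
Since the bodies are bounded, $\int d^2x_0\,\|1_\Omega\cU_{x_0}u\|^2\le C\|u\|^2$ for every $u$. By the Cauchy--Schwarz inequality, the trace norm of Eq.~(\ref{fac}) is at most $C\sum_\alpha\|u_\alpha^+\|\|u_\alpha^-\|$. This has two consequences.

(a) We have $\|(K_\xi)_{BA}\|_1\le Cd^{-2}$ for all $\xi$, and so $\|\Gamma_{BA}\|_1\le Cd^{-2}$ by Eq.~(\ref{comm}).

(b) For $\xi$ in a bounded range and $d$ small, we may replace $u^\pm_\alpha$ by fixed compactly supported functions. The error in Eq.~(\ref{fac}) is arbitrarily small in trace norm, and $x_0$ then ranges over a bounded set.

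\subsection*{The limit at fixed $t$}

Extend all operators to the whole space by reading $K_\xi$ as zero outside $\Omega$, and $\Gamma_{AA},\Gamma_{BB}$ as the identity outside their bodies. Conjugate by $\cU_{x_0}$ and let $d\to0$. For $x_0\in F$, the projections $1_A$ and $1_B$ converge strongly to those of the half-spaces $z<-\frac12$ and $z>\frac12$. For almost every other $x_0$, at least one of them converges strongly to zero. For each $\xi$, the multiplier defining $K_\xi$ converges strongly to the longitudinal projection.

Strong convergence of uniformly bounded operators is preserved by products, by continuous functions of self-adjoint operators, and by the dominated sums in Eq.~(\ref{QP}). Let $Z$ be built by these operations. For $x_0\in F$ it has a limit $Z^\infty$ that is invariant under in-plane translations. Equation (\ref{fac}), statement (b) and dominated convergence in $x_0$ give
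\begin{equation}\label{trlim}
d^2\,\tr\big[Z(K_\xi)_{BA}\big]\to|F|\sum_\alpha\langle u^-_\alpha,Z^\infty u^+_\alpha\rangle
=|F|\int\frac{d^2k}{(2\pi)^2}\,\tr_{\bk}\big[Z^\infty K^\infty_{BA}\big],
\end{equation}
where $\tr_{\bk}$ is the trace at fixed $\bk$. The same holds with $A$ and $B$ exchanged.

Now put $X=\Gamma_{AA}^{-1/2}\Gamma_{AB}\Gamma_{BB}^{-1/2}$ and $\vartheta(s)=-\log(1-s)/s$. Then
\[
\cJ(\Gamma)=\tr\big[\Gamma_{AA}^{-1/2}\,\vartheta(XX^*)\,X\,\Gamma_{BB}^{-1/2}\;\Gamma_{BA}\big].
\]
For fixed $\lambda>0$, Eqs.~(\ref{rho}) and (\ref{low}) keep all the spectra in fixed compact sets on which these functions are continuous. Insert Eq.~(\ref{comm}) for the last factor. By (a), the sum over $\xi$ is dominated, and Eq.~(\ref{trlim}) applies to each term. Thus
\begin{equation}\label{fixed}
d^2\cJ\big(\Gamma(t)\big)\to|F|\int\frac{d^2k}{(2\pi)^2}\,\cJ\big(\Gamma^\infty_{\bk}(t)\big).
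\end{equation}

\subsection*{The integral over $t$}

By Eq.~(\ref{L1}) and (a), $d^2\cJ\le C/\lambda$, so only the endpoint $\lambda=0$ needs care. We claim that, for each $\eps>0$ and small $d$, $\Gamma_{BA}$ is the sum of an operator of rank at most $C_\eps d^{-2}$ and an operator $X'$ with $\|X'\|_1\le\eps d^{-2}$.

To see this, first discard large $|\xi|$ in Eq.~(\ref{comm}), using (a). At $T>0$ a finite sum remains. At $T=0$, also discard small $|\xi|$. On the remaining range $b$ and $Y$ are Lipschitz in norm, uniformly in $d$, so we may approximate them by step functions of $\xi$. Next apply (b), and round $x_0$ to a grid whose spacing is a small multiple of $d$. The rounding costs little because translations are continuous in $L^2$. Each step changes the operator by an arbitrarily small multiple of $d^{-2}$ in trace norm, and $O(d^{-2})$ terms of bounded rank remain. This proves the claim.

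Weyl's inequality for singular values and Eqs.~(\ref{L1}) and (\ref{low}) now give $\cJ(\Gamma)\le C_\eps d^{-2}\log(1+C/\lambda)+\cL(CX'/\lambda)$. By Eq.~(\ref{intL}),
\[
\limsup_{d\to0}\;d^2\int_0^{\lambda_1}d\lambda\,\cJ(\Gamma)\le C_\eps\int_0^{\lambda_1}d\lambda\,\log(1+C/\lambda)+C\eps .
\]
The right side is made arbitrarily small by choosing first $\eps$ and then $\lambda_1$. So Eq.~(\ref{fixed}) may be integrated over $t$.

\subsection*{Surface modes}

It remains to identify $\Gamma^\infty_{\bk}$. It is given by Eq.~(\ref{QP}) with $K_\xi$ replaced by $K^\infty$, the longitudinal projection restricted to the two half-spaces. It therefore describes oscillators in equilibrium with potential matrix $\omega^2+gg^{\sf T}K^\infty$.

Let $e_A\propto\nabla e^{i\bk\cdot\bx+kz}$ on $z<-\frac12$ and $e_B\propto\nabla e^{i\bk\cdot\bx-kz}$ on $z>\frac12$ be normalized. Equation (\ref{cross}) at $\xi=0$ gives $K^\infty_{BA}=\frac12e^{-k}|e_B\rangle\langle e_A|$, for a suitable choice of phases. The divergence of $e_B$ is a sheet of charge on $z=\frac12$. The longitudinal field of that sheet equals $e_B/2$ inside $B$, so $K^\infty_{BB}e_B=e_B/2$. Likewise $K^\infty_{AA}e_A=e_A/2$.

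The span of $e_A$ and $e_B$ is thus invariant, and on its complement $K^\infty$ does not couple the bodies. Only this span contributes to $\cJ$. On it the potential matrix is Eq.~(\ref{surf}) with $u=k$, so $\int_0^{1/2}dt\,\cJ(\Gamma^\infty_{\bk})=\cI_{\rm s}(k)$. This proves Eq.~(\ref{em}).

For $J=1$ and $T=0$, the two surface oscillators are in a pure state with normal frequencies $\omega_\pm$. Each has $Q=(\omega_+^{-1}+\omega_-^{-1})/4$ and $P=(\omega_++\omega_-)/4$. Hence $\cI_{\rm s}=2h(\sqrt{QP})$, as stated in the main text.

\begin{thebibliography}{99}
\bibitem{KK} O. Kenneth and I. Klich, Phys. Rev. Lett. {\bf 97}, 160401 (2006).
\bibitem{ECP} J. Eisert, M. Cramer, and M. B. Plenio, Rev. Mod. Phys. {\bf 82}, 277 (2010).
\bibitem{Klich} I. Klich, Phys. Rev. Lett. {\bf 109}, 061601 (2012).
\bibitem{MR} M. F. Maghrebi and M. T. H. Reid, Phys. Rev. Lett. {\bf 114}, 151602 (2015); arXiv:1412.5613.
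\bibitem{M} M. F. Maghrebi, arXiv:1510.00018.
\bibitem{Hop} J. J. Hopfield, Phys. Rev. {\bf 112}, 1555 (1958).
\bibitem{HW} A. S. Holevo and R. F. Werner, Phys. Rev. A {\bf 63}, 032312 (2001).
\bibitem{RRBLT} R. Rubboli, B. Regula, M. Berta, L. Lami, and M. Tomamichel, arXiv:2611.08254.
\bibitem{CH} H. Casini and M. Huerta, J. Phys. A {\bf 42}, 504007 (2009).
\bibitem{vK} N. G. van Kampen, B. R. A. Nijboer, and K. Schram, Phys. Lett. A {\bf 26}, 307 (1968).
\bibitem{BS} M. S. Birman and M. Z. Solomyak, \emph{Spectral Theory of Self-Adjoint Operators in Hilbert Space} (Reidel, 1987).
\bibitem{Aud} K. M. R. Audenaert, J. Math. Phys. {\bf 55}, 112202 (2014).
\bibitem{BSq} M. S. Birman and M. Z. Solomyak, \emph{Quantitative Analysis in Sobolev Imbedding Theorems and Applications to Spectral Theory} (AMS, 1980).
\bibitem{LeJan} Y. Le Jan, \emph{Markov Paths, Loops and Fields}, Lecture Notes in Mathematics Vol.~2026 (Springer, 2011).
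\bibitem{Kac} M. Kac, Duke Math. J. {\bf 21}, 501 (1954).
\bibitem{Widom} H. Widom, Trans. Amer. Math. Soc. {\bf 94}, 170 (1960).
\bibitem{BCY} J. Bertoin, L. Chaumont, and M. Yor, J. Appl. Probab. {\bf 34}, 882 (1997).
\end{thebibliography}

\end{document}
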